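# Reduction of disordered nanogranular metals to identical spheres across the percolation and tunneling regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nanogranular metals conduct through touching grains at high metal loading and by tunneling at low loading. The existing unified description of the two regimes treats all grains as identical spheres and rests on an uncontrolled effective medium approximation. Here the resistor network itself is analyzed, for randomly placed penetrable grains that differ in size, shape, charging energy and magnetic orientation. We prove that its conductivity equals that of an explicit film of identical spheres, up to a relative change of concentration of second order in the grain disorder. The bound is uniform in the tunneling length and in the ratio of contact to tunneling conductance. It holds on both sides of the percolation threshold and at the threshold itself, and its order is optimal. In the dielectric regime it gives the temperature and magnetic field dependence of the conductivity, with a relative error that vanishes with the tunneling length.

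## I. INTRODUCTION

Nanogranular metal films consist of metallic grains a few nanometers across, embedded in an insulator. Above a critical metal fraction $\phi_c$, touching grains span the sample. Below it, electrons must tunnel between grains. Grimaldi [1] described both regimes by one network, in which spheres of diameter $D$ at center distance $r$ are joined by the conductance

$$
g_0(r)=\begin{cases} g_m, & r\le D,\\ g_t\,e^{-2(r-D)/\xi}, & r>D,\end{cases}\tag{1}
$$

where $\xi$ is the tunneling length. He solved this network in a two-site effective medium approximation (EMA) and fitted the conductivity $\sigma(\phi)$ of many films.

The EMA comes with no error estimate, and real grains are not identical. Their sizes and shapes vary, and the tunneling conductance contains charging and spin factors that change from pair to pair. Reference [1] suggests absorbing these effects into $g_t$ and into an effective diameter. It leaves open a joint treatment of concentration and temperature.

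Partial answers exist. Critical path analysis [2] estimates $\ln\sigma$ from a percolation threshold, and Faggionato [3] made it rigorous for variable range hopping on Poisson points. It fixes only the leading term of $\ln\sigma$, so it cannot resolve factors of order one, such as a tunneling magnetoresistance. The perturbation method of Shklovskii and Efros [4] and the related logarithmic averaging [5] do predict such factors, but they are heuristic and concern only the hopping regime. On the percolation side, the excluded-volume rule [6] is also heuristic. The rigorous results known to us give continuity of the threshold in the distribution of radii [7] and differentiability of connection probabilities above the threshold [8].

In this paper we reduce a film of unequal grains to a film of identical spheres, with a proved error bound valid in both regimes and in the crossover between them. The reduction uses no effective medium, no critical path assumption and no critical exponent. Its consequences include proofs of the first-order rules of Refs. [4–6] for this model, together with the order of their errors. The positions of the grains are uncorrelated throughout.

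## II. MODEL AND REFERENCE FILM

### A. Connection distance

Grain centers form a Poisson process of density $\rho$ in a periodic cube of side $L$. Each grain carries an independent random label $m$, which may specify its size, shape, charging energy and magnetic moment. Two grains separated by $r\mathbf n$, with $|\mathbf n|=1$, are joined by a conductance $g(r\mathbf n;m,m')\le g_m$. It is symmetric under exchange of the grains and nonincreasing in $r$.

Let $F$ be the minimum of the power $\sum_{i<j}g_{ij}(u_i-u_j)^2$ over potentials that increase by $L$ across one period in the $x$ direction and are periodic in the other two. Positions enter $F$ only through the conductances and the way bonds wind around the cube. We set

$$
\sigma_L=\langle F\rangle/L^3,\qquad \sigma=\limsup_{L\to\infty}\sigma_L .
$$

Everything below also holds for the lower limit.

It is convenient to invert the conductance law. For $0<\gamma\le g_m$, the *connection distance* is

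$$
\ell(\gamma;\mathbf n,m,m')=\sup\{r:\ g(r\mathbf n;m,m')\ge\gamma\}.\tag{2}
$$

We make two assumptions.

1. There are lengths $D_0>0$ and $R$ with $D_0\le\ell\le R$. Thus grains closer than $D_0$ are in contact, and bonds have range at most $R$. The finite range is removed in Sec. IV.
2. The label average $\bar\ell(\gamma)=\langle\ell\rangle$ does not depend on $\mathbf n$.

The *reference film* consists of identical spheres whose law $\bar g(r)$ has connection distance $\bar\ell(\gamma)$. Its conductivity is $\bar\sigma(\rho)$. The grain disorder is measured by

$$
\zeta=\ell-\bar\ell,\qquad \Delta(m,m')=\sup_{\gamma,\mathbf n}|\zeta|,\qquad s^2=\langle\Delta^2\rangle .\tag{3}
$$

### B. Reduction to identical spheres

**Theorem 1.** Fix $0<\rho_1<\rho_2$. There is a constant $K$, depending only on $\rho_1R^3$, $\rho_2R^3$ and $R/D_0$, such that

$$
\bar\sigma(\rho e^{-\eta})\le\sigma(\rho)\le\bar\sigma(\rho e^{\eta}),\qquad \eta=Ks^2/R^2,\tag{4}
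$$

whenever $\rho e^{\pm\eta}\in[\rho_1,\rho_2]$.

Monotonicity alone would give a shift of first order in the disorder. The constant $K$ does not depend on how steeply the conductance falls with distance. Hence Eq. (4) remains informative when $\xi\to0$ or $g_t/g_m\to0$, and at $\phi_c$.

## III. DERIVATION OF THE REDUCTION

In this section $R=g_m=1$, and $C$, $c$ denote positive constants depending only on $\rho_1,\rho_2,D_0$. We use two standard Poisson identities [9]. A mean sum over pairs equals an integral over two inserted grains (the Mecke formula). Also,

$$
\partial_\rho\sigma_L=\langle\Gamma\rangle,\tag{5}
$$

where $\Gamma\ge0$ is the increase of $F$ when one randomly labeled grain is inserted at a given point.

We will interpolate between the two films and compare the resulting derivative with Eq. (5). Comparing derivatives through local modifications is an idea of Aizenman and Grimmett [10]. The additional ingredient needed here is a bound that survives arbitrarily large conductance ratios.

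### A. Dissipation in a single bond

Consider a region $\Omega$ whose neighborhood does not wrap around the sample. A bond is *inner* if at least one of its ends lies in $\Omega$. The *terminals* are the $N$ grains outside $\Omega$ within distance $R$ of it.

Eliminate all other outside nodes by star–mesh transformations. As a function of the terminal potentials $v$, the power in the outer bonds becomes

$$
F_{\rm out}+\Lambda(v-v^0),\qquad \Lambda(v)=\sum_{p<q}G_{pq}(v_p-v_q)^2,\tag{6}
$$

with $G_{pq}\ge0$. Here $F_{\rm out}$ and $v^0$ are the power and the potentials when $\Omega$ is empty. Put $U_{pq}=v_p^0-v_q^0$ and $\Phi=\Lambda(v^0)$, and define

$$
a(\gamma)=\sum_{p<q}G_{pq}^{1/2}|U_{pq}|\min\left\{\sqrt{\frac{\gamma}{G_{pq}}},\sqrt{\frac{G_{pq}}{\gamma}}\right\},\qquad A(\gamma)=\int_0^\gamma a(\gamma')\frac{d\gamma'}{\gamma'} .\tag{7}
$$

These quantities depend only on the grains outside $\Omega$.

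Each minimum in Eq. (7) integrates to 4 against $d\gamma/\gamma$. Therefore $A_\infty\equiv A(\infty)=4\sum G_{pq}^{1/2}|U_{pq}|$, and the Cauchy–Schwarz inequality gives

$$
a\le A_\infty/4,\qquad A_\infty^2\le 8N^2\Phi .\tag{8}
$$

**Lemma 1.** For arbitrary inner conductances, the voltage across an inner bond $e$ with $g_e>0$ satisfies

$$
g_eV_e^2\le a(g_e)^2 .\tag{9}
$$

If the other inner conductances change from $g_f$ to $g_f'$ at fixed $g_e$, then

$$
|V_e^2-V_e'^2|\le\frac{2a(g_e)}{g_e}\sum_{f\ne e}|A(g_f)-A(g_f')| .\tag{10}
$$

*Proof.* By Eq. (6), the network is driven by current sources $G_{pq}U_{pq}$, each in parallel with its conductance $G_{pq}$. Switch on one source at a time.

The voltage across that source is at most $|U_{pq}|$. By the maximum principle, so is the voltage across $e$. The current in $e$ cannot exceed the source current. The contribution of this source to $|V_e|$ is therefore at most $|U_{pq}|\min\{1,G_{pq}/g_e\}$. Superposition gives Eq. (9).

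Next, $\partial V_e/\partial g_f=-\mathcal R_{ef}V_f$, where $\mathcal R$ is the positive semidefinite matrix of transfer resistances. Since $\mathcal R_{ee}\le1/g_e$, we have $|\mathcal R_{ef}|\le(g_eg_f)^{-1/2}$. With Eq. (9),

$$
\left|\frac{\partial V_e^2}{\partial g_f}\right|\le\frac{2a(g_e)a(g_f)}{g_eg_f}.
$$

Integrating over one $g_f$ at a time gives Eq. (10). ∎

Apply the same superposition to the whole sample, with each bond carrying an electromotive force equal to its extension along $x$. This gives the crude bound

$$
|V_e|\le R\,N_{\rm tot}^2,\tag{11}
$$

where $N_{\rm tot}$ is the total number of grains.

### B. Comparison with the insertion of one grain

Let $Q_j=[-2j,2j]^3$, and let $N_j$ be the number of grains in $Q_{j+1}\setminus Q_j$. Let $J$ be the smallest $j\ge1$ with $N_j\le j^4$, and take $\Omega=Q_J$. Then $J$ and the function $a$ depend only on the grains outside $Q_1$.

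The mean of $N_j$ is $O(j^2)$, so the Poisson tail gives

$$
\Pr(J\ge j)\le Ce^{-cj^4}.\tag{12}
$$

**Lemma 2.** For large $L$, $\ \langle A_\infty^2;\,J\le L/5\rangle\le C\,\partial_\rho\sigma_L$. (A semicolon restricts an average to the stated event.)

*Proof.* Fix $j$, write $\Phi_j$ for $\Phi$ when $\Omega=Q_j$, and suppose $N_j\le j^4$. Divide $Q_{j+1}$ into $k\le Cj^3$ equal cubic cells of side $h\in[D_0/6,D_0/3]$. Empty $Q_j$, and then insert one randomly labeled grain at a uniform position in each cell. Let $\Gamma_{\rm fill}$ be the total increase of $F$ caused by these $k$ insertions.

Grains in the same cell, or in cells sharing a face, are in contact. Any two terminals are thus joined by a path of at most $k+1$ new bonds of unit conductance. The outer neighbors of a terminal lie in $Q_{j+1}\setminus Q_j$, so $\sum_{p<q}G_{pq}\le N_j^2$. It follows that the power in the new bonds is at least $\Lambda(v)/M$, with $M=(k+1)j^8$. Hence

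$$
\Gamma_{\rm fill}\ge\min_v\,[\Lambda(v-v^0)+\Lambda(v)/M]=\frac{\Phi_j}{1+M}.\tag{13}
$$

On the other hand, $\Gamma_{\rm fill}$ is a sum of $k$ one-grain increments. We compare the law of each intermediate configuration, restricted to $N_j\le j^4$, with the Poisson law. After $Q_j$ is emptied, the relative density is at most $e^{\rho|Q_j|}$. An insertion multiplies this bound by at most $(j^4+1)/(\rho h^3)$, because the cell then holds at most $j^4+1$ grains, any of which could be the inserted one.

All these relative densities are therefore at most $e^{Cj^3\ln(j+1)}$. Equations (5) and (13) now give

$$
\langle\Phi_j;\,N_j\le j^4\rangle\le e^{Cj^3\ln(j+1)}\,\partial_\rho\sigma_L .
$$

The event $J\ge j$ depends only on grains inside $Q_j$, so it is independent of $\Phi_j$ and $N_j$. By Eqs. (8) and (12),

$$
\langle A_\infty^2;\,J\le L/5\rangle\le C\sum_j j^8e^{-cj^4+Cj^3\ln(j+1)}\,\partial_\rho\sigma_L ,
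$$

and the sum converges. ∎

### C. Interpolation between the two films

We may assume that $\ell$ is smooth in $\gamma$, with derivative negative and bounded away from zero. To arrange this, mollify in $\gamma$ and add a small label-independent linear term. This commutes with the label average, does not increase $\Delta$, and changes $D_0$ and $R$ arbitrarily little. The conductances converge for almost every distance as the smoothing is removed, so $\sigma_L$ converges as well.

For $0\le\tau\le1$, consider the film with connection distance $\ell_\tau=\bar\ell+\tau\zeta$. It satisfies assumption 1, so Lemma 2 applies to it.

We have $\partial F/\partial g_e=V_e^2$. Differentiating $\ell_\tau(g)=r$ gives $\partial_\tau g=\zeta/|\partial_\gamma\ell_\tau|$. Apply the Mecke formula and change variable from $r$ to $\gamma$:

$$
\partial_\tau\sigma_L=\frac{\rho^2}{2}\int d\mathbf n\int_0^1d\gamma\,\big\langle\zeta\,\ell_\tau^2\,V^2\big\rangle .\tag{14}
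$$

Here two grains with labels $m'$ and $m$ have been inserted at the origin and at $\ell_\tau\mathbf n$. The bond between them has conductance $\gamma$ and voltage $V$.

Now define a comparison network. Move the second grain to $\bar\ell\,\mathbf n$ and keep the conductance $\gamma$ between the two. Give every other bond of these two grains the reference conductance $\bar g$ for its length. The resulting voltage $V_0$ does not depend on $m$ or $m'$. Since $\zeta$ has zero label average,

$$
\langle\zeta\,\bar\ell^{\,2}V_0^2\rangle=0.
$$

Subtracting this term in Eq. (14) leaves

$$
|\partial_\tau\sigma_L|\le\frac{\rho^2}{2}\int d\mathbf n\int_0^1d\gamma\,\big\langle 2\Delta^2V^2+\Delta\,|V^2-V_0^2|\big\rangle,\tag{15}
$$

where $\Delta=\Delta(m,m')$. By Eqs. (11) and (12), the event $J>L/5$ contributes a term $\epsilon_L$ that tends to zero uniformly as $L\to\infty$. On the complementary event we use Lemma 1.

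The two networks differ only in bonds from an inserted grain to a background grain in $Q_1$. Let that background grain have label $m''$, and let $r$ be the length of the bond in the comparison network. Both values of the conductance lie between $\bar g(r+\delta)$ and $\bar g(r-\delta)$, where

$$
\delta=\Delta(m,m')+\Delta(m,m'')+\Delta(m',m''),
$$

and $\bar g=1$ for negative arguments.

Condition on the grains outside $Q_1$, which fixes $A$. The function $A(\bar g(r))$ is monotone, with values in $[0,A_\infty]$. Therefore

$$
\int_0^3 4\pi r^2\,[A(\bar g(r-\delta))-A(\bar g(r+\delta))]\,dr\le C\delta A_\infty .\tag{16}
$$

Averaging Eq. (10) over the background grains in $Q_1$ thus bounds $|V^2-V_0^2|$ by $C\rho\,\langle\delta\rangle_{m''}A_\infty\,a(\gamma)/\gamma$.

We also have $\langle\Delta\,\delta\rangle\le3s^2$ by the Cauchy–Schwarz inequality, $\int_0^1 a\,d\gamma/\gamma\le A_\infty$, and $\int_0^1V^2d\gamma\le A_\infty^2/4$ by Eqs. (8) and (9). Equation (15) and Lemma 2 then yield

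$$
|\partial_\tau\sigma_L|\le Cs^2\langle A_\infty^2;\,J\le L/5\rangle+\epsilon_L\le Ks^2\rho\,\partial_\rho\sigma_L+\epsilon_L .\tag{17}
$$

Along the path $\tau\mapsto(\tau,\rho e^{\eta(1-\tau)})$, the derivative of $\sigma_L$ is at most $\epsilon_L$. Along $\tau\mapsto(\tau,\rho e^{-\eta(1-\tau)})$ it is at least $-\epsilon_L$. Integrate from $\tau=0$ to $1$, remove the smoothing, and let $L\to\infty$. This proves Theorem 1. ∎

## IV. TUNNELING TAIL AND DIELECTRIC REGIME

We now generalize Eq. (1) to spheres of random diameters $D_i$:

$$
g_{ij}=\begin{cases} g_m, & r\le D_{ij},\\ g_t\,e^{w_{ij}-2(r-D_{ij})/\xi}, & r>D_{ij}.\end{cases}\tag{18}
$$

Here $D_{ij}=(D_i+D_j)/2$, and $w_{ij}\le0$ is a symmetric function of the two labels that contains the charging and spin factors. For some fixed length $B$ we require

$$
D_0\le D_i\le B,\qquad \xi\le B,\qquad g_me^{-2B/\xi}\le g_te^{w_{ij}},\qquad g_t\le g_m .
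$$

Let $\sigma^R$ be the conductivity with all bonds longer than $R$ deleted, and define $\sigma=\lim_{R\to\infty}\sigma^R$.

Inverting Eq. (18) and averaging gives the reference film explicitly:

$$
\bar\ell(\gamma)=\langle D\rangle+\frac{\xi}{2}\Big\langle\big[w+\ln(g_t/\gamma)\big]_+\Big\rangle,\tag{19}
$$

where $[y]_+=\max(y,0)$. Since $[y]_+$ is 1-Lipschitz,

$$
s^2\le S^2\equiv\operatorname{Var}D+\xi^2\operatorname{Var}w .
$$

Let $r_c(\rho)$ be the distance at which the grain centers first form an infinite cluster. Let $\sigma_0(\rho)$ be the conductivity of the network of Eq. (1) with $D=\langle D\rangle$.

**Theorem 2.**

(a) For the law (18), Eq. (4) holds with $\eta=KS^2/B^2$, up to factors $\exp(\pm2e^{-B/\xi})$. The constant $K$ depends only on $\rho_1B^3$, $\rho_2B^3$ and $D_0/B$.

(b) Fix $\rho$ and $r_1<r_c(\rho)$, and suppose that $\langle D\rangle+\frac{\xi}{2}(\langle w\rangle-\inf w)\le r_1$. For sufficiently small $\xi/B$ and $S/B$,

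$$
\sigma(\rho)=\sigma_0(\rho)\,e^{\langle w\rangle+\mathcal E},\qquad
|\mathcal E|\le C\left(\frac{\operatorname{Var}D}{B\xi}+\frac{\xi}{B}\operatorname{Var}w+e^{-cB/\xi}\right).\tag{20}
$$

Here $C$ and $c$ depend only on $\rho B^3$, $D_0/B$ and $r_1/B$.

All the laws used in the proof satisfy

$$
g_me^{-2(r+b)/\xi}\le g(r)\le g_m\min\{1,e^{-2(r-b)/\xi}\}\tag{21}
$$

for a length $b\ge B$ that does not depend on $\xi$. We set $B=g_m=1$.

### A. Voltages in rare configurations

Consider a law of range $R$ with $g\le1$, and with $g\ge\theta$ for $r\le R/10$. Tile the sample with cubic blocks of side between $2R$ and $3R$. Two blocks are adjacent if they share at least a corner.

**Lemma 3.** Let $\varepsilon>0$, and let $\rho R^3$ be sufficiently large, depending on $\varepsilon$. Let $\mathcal Q$ be a connected set of $|\mathcal Q|$ blocks, and let $X\ge0$ depend only on the grains in $\mathcal Q$. Insert two grains in $\mathcal Q$, joined by a bond with voltage $V$. Then, with an absolute exponent $\kappa$,

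$$
\langle XV^2\rangle\le C_\varepsilon(\rho R^3)^\kappa R^3\,\theta^{-2}e^{\varepsilon|\mathcal Q|}\langle X\rangle\,\sigma_L .\tag{22}
$$

Here and below we omit configurations in which the block sets considered contain more than $L/(30R)$ blocks. In our applications these have probability exponentially small in $L$, so by Eq. (11) their contribution vanishes as $L\to\infty$.

*Proof.* Call a block good if each of its $200^3$ equal subcubes holds at least one grain and at most twice the mean number. The probability $p$ that a block is bad tends to zero as $\rho R^3\to\infty$.

Let $\mathcal B$ be the union of the connected components of bad blocks outside $\mathcal Q$ that are adjacent to $\mathcal Q$. Let $\Omega$ be $\mathcal Q\cup\mathcal B$ with its holes filled. The layer $\partial\Omega$ of blocks adjacent to $\Omega$ consists of good blocks. It is connected, being the exterior boundary of a finite connected set of blocks [11].

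Fix $\mathcal B$. Write $\Pi$ for any factor bounded by an absolute constant times an absolute power of $(|\mathcal Q|+|\mathcal B|)\rho R^3$. The terminals and their outer neighbors lie in $\partial\Omega$, which holds at most $\Pi$ grains. Any two of these grains are joined within $\partial\Omega$ by at most $\Pi$ bonds of conductance at least $\theta$. Writing $\operatorname{osc}v=\max v-\min v$, we obtain

$$
\theta\,(\operatorname{osc}v)^2/\Pi\le\Lambda(v)\le\Pi\,(\operatorname{osc}v)^2 .\tag{23}
$$

For any inner network, stationarity of the power under rescaling of the terminal and inner potentials gives $\Lambda(v)\le\Lambda(v,v^0)$, where $\Lambda(\cdot,\cdot)$ is the associated bilinear form. Hence $\Lambda(v)\le\Phi$. The maximum principle and Eq. (23) give

$$
V^2\le\Pi\,\Phi/\theta .\tag{24}
$$

To bound $\Phi$, refill $\Omega$ with an independent Poisson sample. With probability at least $1/2$ it has at most twice the mean number of grains. On that event, let $v'$ be the terminal potentials and $W$ the power dissipated within $\Omega\cup\partial\Omega$.

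The paths in $\partial\Omega$ give $(\operatorname{osc}v')^2\le\Pi W/\theta$, so $\Lambda(v')\le\Pi W/\theta$. The currents $I_q$ fed to the terminals by the inner bonds sum to zero and satisfy $\sum_q|I_q|\le(\Pi W)^{1/2}$. Therefore

$$
\Lambda(v'-v^0)=\sum_qI_q(v'_q-v^0_q)\le(\Pi W)^{1/2}\operatorname{osc}(v'-v^0).
$$

With Eq. (23), this gives $\Lambda(v'-v^0)\le\Pi W/\theta$. The triangle inequality for $\Lambda^{1/2}$ then yields $\Phi\le\Pi W/\theta$.

The mean power per unit volume is $\sigma_L$, so

$$
\langle\Phi;\ \partial\Omega\text{ good}\rangle\le\Pi R^3\sigma_L/\theta .
$$

For fixed $\mathcal B$, the variable $X$, the badness of $\mathcal B$ and the configuration outside $\Omega$ are independent. It remains to sum $p^{|\mathcal B|}\Pi$ over $\mathcal B$. Each component of $\mathcal B$ contains one of at most $26|\mathcal Q|$ blocks, and at most $C^n$ connected sets of $n$ blocks contain a given block. Thus $\sum_{\mathcal B}(2p)^{|\mathcal B|}\le e^{Cp|\mathcal Q|}$ for small $p$. The factor $2^{|\mathcal B|}$ absorbs the powers of $|\mathcal B|$, and Eq. (22) follows. ∎

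### B. Long bonds

Start from the law cut off at $2R$, and multiply the bonds with lengths in $(R,2R]$ by $\tau\in(0,1]$. Apply Lemma 3 with range $2R$, $X=1$, $|\mathcal Q|=27$ and $\theta=e^{-2(R/5+b)/\xi}$. The Mecke formula and Eq. (21) give

$$
\partial_\tau\sigma_L\le C(\rho R^3)^{\kappa+2}e^{-(6R/5-6b)/\xi}\sigma_L\le e^{-R/\xi}\sigma_L .
$$

The last step holds for all $R\ge R_0$, where $R_0\ge1$ is independent of $\xi\le1$. Integrating in $\tau$ and repeating for $2R,4R,\dots$ yields

$$
\sigma^R\le\sigma\le\exp(2e^{-R/\xi})\,\sigma^R,\qquad R\ge R_0 .\tag{25}
$$

Now delete all bonds weaker than $\gamma_0=e^{-2(R_0+b)/\xi}$. This retains every bond shorter than $R_0$ and leaves a range of at most $R_0+2b$. It replaces $\ell(\gamma)$ by $\ell(\max\{\gamma,\gamma_0\})$, which commutes with the label average and does not increase $s$.

Theorem 1 applies to the truncated film. Equation (25), used for both the actual and the reference film, then proves Theorem 2(a).

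### C. Short bonds

**Lemma 4.** Consider two label-independent nonincreasing laws that obey Eq. (21) and equal the same multiple of $e^{-2r/\xi}$ for $r>r_1$, where $r_1<r_c(\rho)$. For small $\xi$, their conductivities agree up to a factor $1+O(e^{-c/\xi})$. The estimate is uniform for densities close to $\rho$.

*Proof.* By Eq. (25), we may cut off both laws at a large fixed $R$. Interpolate $\ln g$ linearly between them. The derivative of $\sigma_L$ is at most $C/\xi$ times the power density in the bonds shorter than $r_1$. We show that this power density is $O(e^{-c/\xi})\sigma_L$.

Choose $r_2$ with $r_1<r_2<r_c$, and form clusters from the bonds shorter than $r_2$. For a given cluster, let $\mathcal Q$ consist of the blocks it meets and their neighbors, and let $n$ be the number of grains in $\mathcal Q$. Call the cluster regular if $|\mathcal Q|\le\xi^{-2}$ and $n\le\xi^{-3}$.

In a regular cluster, the current in any bond is at most the total current entering the cluster. That current enters through at most $n^2$ boundary bonds, each of conductance at most $g(r_2)$. If these dissipate the power $W$, its square is at most $n^2g(r_2)W$. The short bonds of the cluster therefore dissipate at most $n^4e^{-2(r_2-r_1)/\xi}W$. A bond lies on the boundary of at most two clusters, so regular clusters contribute at most

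$$
2\xi^{-12}e^{-2(r_2-r_1)/\xi}\sigma_L .
$$

For irregular clusters, use the Mecke formula and sum Eq. (22) over $\mathcal Q$. Take $X$ to be the indicator that the cluster of the inserted bond is irregular and has block set $\mathcal Q$. This event depends only on the grains in $\mathcal Q$. The contribution is at most

$$
Ce^{C/\xi}\,\langle e^{\varepsilon|\mathcal Q|};\ \text{irregular}\rangle\,\sigma_L .
$$

Since $r_2<r_c$, the number of grains in a cluster has an exponential tail [12], and $|\mathcal Q|$ is at most 27 times that number. Choose $R$ so large that $\varepsilon$ can be taken below half the resulting decay rate of $|\mathcal Q|$. Then the event $|\mathcal Q|>\xi^{-2}$ contributes $O(e^{-c/\xi^2})$ to the average.

The event $|\mathcal Q|\le\xi^{-2}$, $n>\xi^{-3}$ contributes less. There are at most $e^{C/\xi^2}$ such block sets, and each is that crowded with probability at most $e^{-c/\xi^3}$. Both bounds outweigh the factor $e^{C/\xi}$. ∎

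### D. Conductivity in the dielectric regime

Under the hypothesis of Theorem 2(b), Eq. (19) shows that $\bar g(r)=e^{\langle w\rangle}g_0(r)$ for $r>r_1$. By Lemma 4, both $\bar g$ and $e^{\langle w\rangle}g_0$ may be replaced by

$$
g_*(r)=g_te^{\langle w\rangle}\exp\!\big[-2(\max\{r,r_1\}-\langle D\rangle)/\xi\big],
$$

at the cost of factors $1+O(e^{-c/\xi})$. Let $\sigma_*$ be the conductivity for this law.

Dilating all positions by $\lambda\ge1$ shows that $\sigma_*(\lambda^3\rho)$ is $\lambda$ times the conductivity at density $\rho$ for the law $g_*(r/\lambda)$. For $r\le R$ we have

$$
g_*(r/\lambda)\le e^{2R(\lambda-1)/\xi}g_*(r).
$$

Take $\lambda=e^{\eta/3}$ and use Eq. (25). This gives

$$
\sigma_*(\rho e^{\eta})\le\sigma_*(\rho)\exp(C\eta/\xi+2e^{-1/\xi}),
$$

and the same inequality holds with $\rho$ replaced by $\rho e^{-\eta}$. Inserting these two bounds into Theorem 2(a), with $\eta=KS^2$, proves Eq. (20). ∎

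## V. APPLICATION TO GRANULAR FILMS

### A. Size and shape disorder

The EMA of Ref. [1] depends on the conductance law only through the mean number of bonds per grain stronger than $\gamma$,

$$
Z(\gamma)=\frac{4\pi}{3}\rho\,\langle\ell(\gamma)^3\rangle ,
$$

where the average now includes directions. Theorem 1 shows that the exact network shares this property to first order.

Indeed, $\langle\ell^3\rangle=\bar\ell^{\,3}[1+O(s^2/D_0^2)]$. Two films with the same $Z(\gamma)/\rho$ therefore have reference connection distances that agree up to a factor $1+O(s^2/D_0^2)$. A dilation turns this factor into a density shift of the same order.

For $g_t=0$, let $\rho_c$ be the density at which $\sigma$ becomes positive. Equation (4) gives

$$
|\ln(\rho_c/\bar\rho_c)|\le Ks^2/R^2 .\tag{26}
$$

The excluded-volume rule [6] is thus exact to first order, both for weakly polydisperse spheres and for randomly oriented, nearly spherical convex grains.

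The order $s^2$ cannot be improved. Give a small fraction $q$ of the spheres the diameter $D/2$, and the rest the diameter $D$. Then $s^2=q(1-q)D^2/8$. Let $\rho_c^0$ be the threshold at $q=0$. The reference film has threshold $\bar\rho_c=\rho_c^0(1-q/2)^{-3}$. The large spheres alone conduct above $\rho_c^0/(1-q)$. Hence

$$
\ln(\bar\rho_c/\rho_c)\ge q/2+O(q^2),
$$

which is of order $s^2/D^2$.

### B. Charging energy

Let $w_{ij}=-E_{ij}/k_BT$, where $E_{ij}\ge0$ is determined by the two grains. Within its range of validity, Eq. (20) gives

$$
\sigma(\rho,T)=\sigma_0(\rho)\,e^{-\langle E_{ij}\rangle/k_BT+\mathcal E}.\tag{27}
$$

The temperature-dependent part of the error bound is of order $(\xi/B)\operatorname{Var}E/(k_BT)^2$. This is the activation law predicted in Ref. [4], now with a controlled error. It also identifies the prefactor $g_t$ fitted in Ref. [1] as a geometric mean over pairs.

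Near $\phi_c$ the average $\langle w\rangle$ no longer suffices, but Theorem 2(a) still applies. Suppose, for example, that $\Pr(E_{ij}<E)=(E/E_0)^\alpha$ for $E\le E_0$. For gaps $0<r-\langle D\rangle<\xi E_0/[2(\alpha+1)k_BT]$, Eq. (19) gives

$$
\bar g(r)=g_t\exp\left\{-\left[\frac{2(\alpha+1)(r-\langle D\rangle)}{\xi}\right]^{\frac1{\alpha+1}}\left(\frac{E_0}{k_BT}\right)^{\frac{\alpha}{\alpha+1}}\right\}.\tag{28}
$$

At larger gaps the law is activated. A single temperature-dependent reference law thus covers the metallic regime, the crossover and the dielectric regime.

If one further adopts the critical path estimate $\bar\sigma\sim\bar g(r_c)$, which is not proved here, then $\alpha=1$ gives $\sigma\sim\exp(-\sqrt{T_0/T})$ with $T_0\propto\phi_c-\phi$. Stretched exponentials were obtained heuristically from a similar competition between gaps and energies in Ref. [13].

### C. Tunneling magnetoresistance

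For equal ferromagnetic grains with polarization $P<1$, the tunneling conductance contains the factor $1+P^2\cos\vartheta_{ij}$, where $\vartheta_{ij}$ is the angle between the moments [14]. For independent moments and fixed $\phi<\phi_c$, Eq. (20) gives

$$
\sigma\propto\exp\langle\ln(1+P^2\cos\vartheta)\rangle
$$

at every field, with relative error $O(\xi/B)$.

At zero field $\cos\vartheta$ is uniform on $[-1,1]$, and at saturation it equals 1. Performing the average,

$$
\frac{\sigma_{\rm sat}}{\sigma_{H=0}}=e\left(\frac{1-P^2}{1+P^2}\right)^{(1-P^2)/2P^2}\big[1+O(\xi/B)\big].\tag{29}
$$

The arithmetic average used in Ref. [14] gives $1+P^2$. The two expressions agree to order $P^2$. As $P\to1$, after $\xi\to0$, the ratio tends to $e$ instead of 2.

## VI. DISCUSSION AND CONCLUSIONS

Disorder in the size, shape, charging energy and spin of the grains affects the conductivity, to first order, only through the mean connection distance $\bar\ell(\gamma)$. This holds for the contact-and-tunneling network itself, in both transport regimes and at the transition. The remainder is a concentration shift of second order, and this order is optimal. In the dielectric regime the result determines conductivity ratios with vanishing relative error, which goes beyond the logarithmic accuracy of critical path analysis.

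The reduction does not evaluate the reference conductivity $\bar\sigma(\rho)$. That function still requires an approximation such as the EMA, or a numerical calculation, although it cancels from Eq. (29). The constant $K$ produced by Lemma 2 is very large. The theorems therefore fix the order of the error, but do not supply useful numerical error bars for a particular film.

We have also assumed uncorrelated positions and independent labels. The first assumption is the fully penetrable limit of the cherry-pit model of Ref. [1]. It enters through the Poisson identities and the free insertion of grains in Lemma 2, and we have not proved the reduction in the presence of hard cores. The second assumption excludes interacting moments and the long-range correlations responsible for the Coulomb gap. Lemma 1 is deterministic and needs neither assumption, so it is a natural starting point for these extensions.
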